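\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerate equations with rough boundary data]{A short proof of well-posedness for degenerate elliptic and parabolic equations with rough boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular-degenerate coefficients, Dirichlet problem, Besov boundary data, power weights, Green's matrix}
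\subjclass[2020]{35K65; 35K67; 35J70; 35K20; 46E35}

\begin{abstract}
Bekmaganbetov and Dong solved the Dirichlet problem in $\{x_d>0\}$ for divergence form equations with measurable coefficients $x_d^\alpha a_{ij}(x_d)$ and Besov data of smoothness in $(-1,0]$. We prove their solvability and trace theorems, elliptic and parabolic, by one short argument. On each dyadic band of tangential frequencies the equation is a $2\times2$ system of ordinary differential equations. We treat it by an energy estimate away from the boundary and by Gronwall's inequality near the boundary. No earlier solvability theorem and no interpolation theory is used. The argument also shows that the trace is always attained strongly in the trace space, including at the endpoint weight.
\end{abstract}
\maketitle

\section{Introduction}

Coefficients that behave like a power of the distance to the boundary occur in extension problems for fractional operators \cite{CS} and in a number of applied models; see \cite{DP1}. Bekmaganbetov and Dong \cite{BD} showed that the Dirichlet problem for such equations is well posed even for boundary data that are only distributions, if solutions are measured with a weight $x_d^\beta$ beyond the Muckenhoupt range. Our purpose is to give a short, self-contained proof of their theorems. We begin with the model elliptic case.

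Fix $d\ge2$ and let $\R^d_+=\{(x',x_d):x'\in\R^{d-1},\ x_d>0\}$. We write $D_i=\partial_{x_i}$ and $D=(D_1,\dots,D_d)$.

\begin{thm}\label{thm:model}
Let $\alpha<1$, $1<p<\infty$, $p-1\le\beta<2p-1$, and $\lambda>0$. Put $W=W^1_p(\R^d_+,x_d^\beta dx)$ and $B=B^{1-(\beta+1)/p}_{p,p}(\R^{d-1})$. Let $F_1,\dots,F_d,f$ belong to $L_p(\R^d_+,x_d^\beta dx)$, whose norm we denote by $\|\cdot\|$, and consider
\begin{equation}\label{eq:model}
-\dv(x_d^\alpha Du)+\lambda x_d^\alpha u=-\dv(x_d^\alpha F)+x_d^\alpha f\quad\text{in }\R^d_+.
\end{equation}
The following hold with $N=N(d,\alpha,p,\beta)$ and $\tilde N=\tilde N(d,\alpha,p,\beta,\lambda)$.
\begin{itemize}
\item[(i)] If $F_d=0$ and $U\in B$, then exactly one weak solution $u\in W$ of \eqref{eq:model} has boundary value $U$, and
\[
\|Du\|+\sqrt\lambda\|u\|\le N\|F\|+N\lambda^{-1/2}\|f\|+\tilde N\|U\|_B.
\]
\item[(ii)] If $u\in W$ and $D_d(x_d^\alpha D_du)=\sum_{i<d}D_i(x_d^\alpha F_i)+x_d^\alpha f$, then $u(\cdot,x_d)$ converges in $B$ as $x_d\to0^+$. The norm of the limit is at most $N(\|u\|+\|Du\|+\|F\|+\|f\|)$.
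\item[(iii)] For arbitrary $F_d$, equation \eqref{eq:model} has a weak solution with $\|Du\|+\sqrt\lambda\|u\|\le N\|F\|+N\lambda^{-1/2}\|f\|$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{BD} with two gains at $\beta=p-1$: the convergence in (ii) loses no smoothness, and (iii) includes this value. The three parts are special cases of Theorems \ref{thm:solv}, \ref{thm:trace}, and \ref{thm:exist}. The condition $F_d=0$ was identified in \cite{BD}, where an example shows that solutions may otherwise have no boundary value.

The weighted $L_p$ theory with homogeneous boundary conditions is due to Dong and Phan. They treated the Dirichlet problem in divergence form \cite{DP1}, the conormal problem \cite{DP2}, and the Dirichlet problem in non-divergence form \cite{DP3}. For uniformly elliptic operators, rough data and weights outside $A_p$ are studied in \cite{LV,HL,Hum} and, more recently, in \cite{DR}. For the theorems considered here we know of no proof other than that of \cite{BD}. That proof builds on all three papers \cite{DP1,DP2,DP3}. It adds several changes of variables, extension operators, an inhomogeneous non-divergence theory, interpolation of vector-valued spaces, a compatibility result for different weights, and a duality argument for traces. We need none of these.

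The general problem is
\begin{gather}
x_d^\alpha a_0u_t-\sum_{i,j=1}^dD_i(x_d^\alpha a_{ij}D_ju)+\lambda x_d^\alpha cu=-\sum_{i=1}^dD_i(x_d^\alpha F_i)+x_d^\alpha f\quad\text{in }\R\times\R^d_+,\label{eq:main}\\
u=U\quad\text{on }\{x_d=0\},\label{eq:bc}
\end{gather}
together with its elliptic version, in which $t$ is absent. The coefficients are real measurable functions of $x_d$, and the matrix $(a_{ij})$ need not be symmetric. For some $\kappa\in(0,1]$ and all $\nu\in\R^d$ we assume
\begin{equation}\label{eq:ell}
\sum_{i,j}a_{ij}\nu_i\nu_j\ge\kappa|\nu|^2,\qquad|a_{ij}|\le\kappa^{-1},\qquad a_0,c\in[\kappa,\kappa^{-1}].
\end{equation}

Our proof runs as follows. At tangential frequency $\rho$, the pair formed by $\rho u$ and the conormal flux solves a first-order system in $x_d$. Its only singular coefficient is $\alpha/x_d$. For $x_d\ge R/\rho$ with $R$ large, this coefficient is a small perturbation. We therefore solve the Dirichlet problem on $x_d>R/\rho$, where an unweighted energy estimate suffices, and continue the solution towards the boundary as an initial value problem. By Gronwall's inequality it grows at most like $x_d^{-\max(\alpha,0)}$, which is integrable because $\alpha<1$. This one bound produces a particular solution, the trace, and a Poisson operator that corrects the boundary value. Uniqueness follows from a maximum principle.

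The individual techniques have earlier sources. The closest in method is the work of Metafune, Negro, and Spina \cite{MNS}. They combine the tangential Fourier transform, one-dimensional kernel bounds, and square function estimates for a singular Neumann problem with constant leading coefficients. First-order reformulations are central in \cite{AAM,AEN}, and weighted estimates for Poisson operators in \cite{HL,Hum}. The trace is obtained from an ordinary differential equation in \cite{BD} as well, there by duality. We also borrow Kaplan's hidden coercivity \cite{Kap} (see also \cite{AEN}), the exponential weights of Combes and Thomas \cite{CT}, and the weighted means used to prove parabolic Poincar\'e inequalities \cite{Str}.

Section \ref{sec:main} states the results. Section \ref{sec:aux} collects the tools and derives the first-order system, and Section \ref{sec:green} solves it. The theorems are proved in Section \ref{sec:proofs}.

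\section{Function spaces and main results}\label{sec:main}

\subsection{Notation and function spaces}
We treat both types of equation together and write $y=x_d$. In the parabolic case, $z=(t,x')\in\R^n$ with $n=d$, and the dual variable is $\zeta=(\tau,\xi)$. In the elliptic case, $z=x'$, $n=d-1$, $\zeta=\xi$, and $a_0=1$; all terms involving $\tau$ or derivatives or differences in $t$ are then deleted. Throughout,
\[
\alpha<1,\qquad 1<p<\infty,\qquad\sigma=\max(\alpha,0)\in[0,1),\qquad\theta=\frac{\beta+1}{p}.
\]
Unless indicated otherwise, $N$ depends only on $d,\alpha,p,\beta,\kappa$.

Functions may be complex valued. We regard them as functions of $y>0$ with values in $L_p=L_p(\R^n)$, whose norm is $\|\cdot\|_p$. The space $L_{p,\beta}$ has the norm
\[
\|g\|=\Big(\int_0^\infty\|g(y)\|_p^p\,y^\beta\,dy\Big)^{1/p}=\Big(\int_0^\infty\big(y^\theta\|g(y)\|_p\big)^p\,\frac{dy}y\Big)^{1/p}.
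\]
Let $W_{p,\beta}=\{u:u,Du\in L_{p,\beta}\}$, normed by $\|u\|+\|Du\|$. Its elements are locally absolutely continuous $L_p$-valued functions of $y>0$. A weak solution is a function $u$, locally integrable together with $Du$, that satisfies \eqref{eq:main} in the sense of distributions in $\{y>0\}$. Condition \eqref{eq:bc} means that $u(y)\to U$ in $\mathcal D'(\R^n)$ as $y\to0^+$.

Put $|\zeta|_*=(\tau^2+|\xi|^4)^{1/4}$ and $\zeta^{(k)}=(4^{-k}\tau,2^{-k}\xi)$. Fix a real even $\chi\in C_0^\infty(\R^n)$ that equals $1$ for $|\zeta|_*\le1$ and $0$ for $|\zeta|_*\ge2$. Let $P_0$ be the Fourier multiplier in $z$ with symbol $\chi$, and for $k\ge1$ let $P_k$ have symbol $\chi(\zeta^{(k)})-\chi(\zeta^{(k-1)})$. The Besov space $B^s$ consists of the tempered distributions with
\[
\|U\|_{B^s}=\Big(\sum_{k\ge0}2^{ksp}\|P_kU\|_p^p\Big)^{1/p}<\infty.
\]
It is $B^{s/2,s}_{p,p}(\R^d)$ in the parabolic case and $B^s_{p,p}(\R^{d-1})$ in the elliptic case.

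To state the estimate in the form used in \cite{BD}, let $U^\lambda=(\partial_t-\Delta_{x'}+\lambda)^{-1/2}U$ and
\begin{align*}
[g]_s={}&\Big(\int_{\R^{d-1}}\frac{\|g(t,x'+h)-2g(t,x')+g(t,x'-h)\|_p^p}{|h|^{sp+d-1}}\,dh\Big)^{1/p}\\
&+\Big(\int_\R\frac{\|g(t+r,x')-g(t,x')\|_p^p}{|r|^{sp/2+1}}\,dr\Big)^{1/p}.
\end{align*}
The lifting property of Besov spaces and their description by differences \cite[Chapter 2]{T1}, \cite[Chapter 5]{T3} give, for $0<\theta<2$, the equivalence
\begin{equation}\label{eq:equiv}
\|U\|_{B^{1-\theta}}\sim\|U^\lambda\|_p+[U^\lambda]_{2-\theta},
\end{equation}
with constants depending on $d,p,\theta,\lambda$.

\subsection{Main results}
The first theorem is the well-posedness of the Dirichlet problem.

\begin{thm}\label{thm:solv}
Assume \eqref{eq:ell}, $p-1\le\beta<2p-1$, and $\lambda>0$. Let $F,f\in L_{p,\beta}$ with $F_d=0$, and let $U\in B^{1-\theta}$. Then \eqref{eq:main}--\eqref{eq:bc} has exactly one weak solution $u\in W_{p,\beta}$, and
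\begin{equation}\label{eq:est}
\|Du\|+\sqrt\lambda\|u\|\le N\|F\|+\frac N{\sqrt\lambda}\|f\|+N\big(\lambda^{1-\theta/2}\|U^\lambda\|_p+[U^\lambda]_{2-\theta}\big).
\end{equation}
\end{thm}

The trace theorem involves only $a_0$ and the last row of $(a_{ij})$.

\begin{thm}\label{thm:trace}
Assume $a_0,a_{dd}\in[\kappa,\kappa^{-1}]$, $|a_{dj}|\le\kappa^{-1}$, and $p-1\le\beta<2p-1$. Let $u\in W_{p,\beta}$ and $F_1,\dots,F_{d-1},f\in L_{p,\beta}$ satisfy
\begin{equation}\label{eq:traceeq}
a_0u_t-y^{-\alpha}\sum_{j=1}^dD_d(y^\alpha a_{dj}D_ju)=-\sum_{i<d}D_iF_i+f.
\end{equation}
Then $u(y)$ converges strongly in $B^{1-\theta}$ as $y\to0^+$, and its limit $u(0)$ obeys
\[
\|u(0)\|_{B^{1-\theta}}\le N(\|u\|+\|Du\|+\|F\|+\|f\|).
\]
\end{thm}

The last theorem allows $F_d\ne0$ and prescribes no boundary value.

\begin{thm}\label{thm:exist}
Assume \eqref{eq:ell}, $\beta>\sigma p-1$, and $\lambda>0$. For all $F,f\in L_{p,\beta}$, equation \eqref{eq:main} has a weak solution $u\in W_{p,\beta}$ with
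\begin{equation}\label{eq:est0}
\|Du\|+\sqrt\lambda\|u\|\le N\|F\|+\frac N{\sqrt\lambda}\|f\|.
\end{equation}
\end{thm}

\begin{remark}
These statements contain the six main results \cite[Theorems 2.2--2.7]{BD}. In the parabolic trace theorem there, the convergence is weak unless $a_0'$ and $a_{dd}'$ are bounded and uniformly continuous. At $\beta=p-1$ it is obtained in $B^{-\varepsilon}$, except in the elliptic case with $\alpha\le\frac{p-1}{2p-1}$. Theorem \ref{thm:exist} covers every $\beta\ge p-1$. It is stated in \cite{BD} for $p-1<\beta<2p-1$, with the remark that \cite{DP2} extends it to $-1<\beta<2p-1$ when $0<\alpha<1$.
\end{remark}

The substitution $(u,F,f)(t,x)=(\tilde u,\sqrt\lambda\tilde F,\lambda\tilde f)(\lambda t,\sqrt\lambda x)$ preserves \eqref{eq:ell}, replaces $\lambda$ by $1$, and multiplies all terms of \eqref{eq:est} and \eqref{eq:est0} by the same factor. \emph{From now on, $\lambda=1$.}

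\section{Auxiliary tools}\label{sec:aux}

\subsection{Frequency bands}
Whenever an index $k\ge0$ is in use, we write $\rho=2^k$. Constants do not depend on $k$. Let $\Sigma_0=\{|\zeta|_*\le2\}$ and $\Sigma_k=\{\frac12\le|\zeta|_*\le2\}$ for $k\ge1$. Then
\begin{equation}\label{eq:band}
\big|\ii\tau+|\xi|^2+\rho^{-2}\big|\ge\tfrac14\quad\text{on }\Sigma_k.
\end{equation}
Denote by $\Sigma_k^\eta$ the open $\eta$-neighborhood of $\Sigma_k$ in $\C^n$. Let $X_k$ be the closed subspace of those $g\in L_p$ whose Fourier transform is supported where $\zeta^{(k)}\in\Sigma_k$. The operators $P_k:L_p\to X_k$ are uniformly bounded. For $g\in X_k$ and $m$ smooth near $\Sigma_k$, put $m(\DD)g=\mathcal F^{-1}[m(\zeta^{(k)})\mathcal Fg]$.

Let $\mathcal M'$ be the composition of the one-dimensional Hardy--Littlewood maximal operators in $z_1,\dots,z_n$. Let $\mathcal M$ be $\mathcal M'$ followed by the maximal operator in $y$, with functions extended by zero to $y<0$. Recall that convolution on $\R$ with an even kernel that decreases on $\R_+$ and has integral one is dominated by the maximal operator.

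\begin{lem}\label{lem:mult}
If $m$ is holomorphic in $\Sigma_k^\eta$ and $|m|\le1$ there, then for $g\in X_k$,
\[
\|m(\DD)g\|_p\le N\|g\|_p,\qquad|m(\DD)g|\le N\mathcal M'g,\qquad N=N(d,\eta).
\]
\end{lem}

\begin{proof}
Take $\psi\in C_0^\infty(\R^n\cap\Sigma_k^{\eta/2})$ equal to $1$ near $\Sigma_k$. Cauchy's estimates bound the derivatives of $m\psi$, so $|\mathcal F^{-1}(m\psi)|\le N\prod_j(1+z_j^2)^{-1}$. On $X_k$, the operator $m(\DD)$ is convolution with an $L_1$-normalized dilate of $\mathcal F^{-1}(m\psi)$. Both bounds follow.
\end{proof}

By this proof with $m=1$ and Young's inequality, $X_k$ embeds in $L_q$ for $q\ge p$. The lemma also shows that $z$-derivatives are bounded on $X_k$. Together with \eqref{eq:band}, it gives
\begin{equation}\label{eq:bern}
\|D_{x'}g\|_p\le N\rho\|g\|_p,\qquad\rho^2\|g\|_p\le N\|(\partial_t-\Delta_{x'}+1)g\|_p\qquad(g\in X_k).
\end{equation}

\subsection{Three classical inequalities}
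The first is the Littlewood--Paley inequality: for $g\in L_p$ and finitely many $g_k\in X_k$,
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum|P_kg|^2\Big)^{1/2}\Big\|_p\le N\|g\|_p,\qquad\Big\|\sum g_k\Big\|_p\le N\Big\|\Big(\sum|g_k|^2\Big)^{1/2}\Big\|_p.
\end{equation}
For either scaling, the left bound follows from the Marcinkiewicz multiplier theorem and Khinchin's inequality \cite[Chapter IV]{Stein}, and the right bound follows by duality.

The second is the weighted Fefferman--Stein inequality \cite{FS,AJ}: the maximal operator is bounded on $L_p(\R,|y|^bdy;\ell_2)$ for $-1<b<p-1$. We apply it with $b=\beta-\gamma p$ in $y$ and with $b=0$ in each $z_j$. For any functions $g_k(z,y)$, this gives
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum|y^{-\gamma}\mathcal M(y^\gamma g_k)|^2\Big)^{1/2}\Big\|\le N(d,p,\beta,\gamma)\Big\|\Big(\sum|g_k|^2\Big)^{1/2}\Big\|\qquad\text{if }\theta-1<\gamma<\theta.
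\end{equation}

The third is Schur's test. Let $K(r)=r^ae^{-br}$ with $a,b>0$. Both $\int_0^\infty K(r)\,dr/r$ and $\sup_y\sum_kK(2^ky)$ are finite. Hence
\begin{equation}\label{eq:schur}
\text{the kernel $K(2^ky)$ acts boundedly from $\ell_p$ to $L_p(\R_+,dy/y)$ and back.}
\end{equation}

\subsection{A first-order system}
This subsection uses only that the coefficients are bounded by $\kappa^{-1}$ and that $a_{dd}\ge\kappa$. After introducing the flux $w$, equation \eqref{eq:main} becomes the pair
\begin{equation}\label{eq:flux}
\begin{aligned}
w&=\sum_{j}a_{dj}D_ju-F_d,\\
y^{-\alpha}D_d(y^\alpha w)&=a_0u_t+cu-\sum_{i<d}D_i\Big(\sum_ja_{ij}D_ju-F_i\Big)-f.
\end{aligned}
\end{equation}
We solve the first line for $D_du$ and insert the result in the second. To record the outcome, define matrices $\Gamma(y,\zeta)$ and $A(y,\zeta)$ by their action on $V\in\C^2$. The vector $e=\Gamma V\in\C^d$, which stands for the gradient, is determined by
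\begin{equation}\label{eq:Gamma}
e_j=\ii\xi_jV_1\quad(j<d),\qquad\sum_ja_{dj}e_j=V_2,
\end{equation}
and
\begin{equation}\label{eq:A}
AV=\Big(e_d,\ (\ii\tau a_0+\rho^{-2}c)V_1-\sum_{i<d}\sum_j\ii\xi_ia_{ij}e_j\Big).
\end{equation}
Both are polynomials in $\zeta$ with coefficients bounded by $N$. Put $\Pi=\diag(0,1)$ and
\begin{equation}\label{eq:H}
H=P_k\Big(\frac{F_d}{a_{dd}},\ \frac1\rho\sum_{i<d}D_i\Big(F_i-\frac{a_{id}}{a_{dd}}F_d\Big)-\frac f\rho\Big).
\end{equation}
By \eqref{eq:bern}, $\|H(y)\|_p\le N(\|F(y)\|_p+\|f(y)\|_p)$. For $X_k$-valued functions $u_k,w_k$, the equations \eqref{eq:flux} with data $P_kF,P_kf$ are equivalent to
\begin{equation}\label{eq:sys}
V'+\frac\alpha y\Pi V=\rho\big(A(y,\DD)V+H\big),\qquad V=(\rho u_k,w_k),
\end{equation}
where the prime is $d/dy$. In that case
\begin{equation}\label{eq:grad}
Du_k=\Gamma(y,\DD)V+(0,\dots,0,P_kF_d/a_{dd}).
\end{equation}
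Solutions of \eqref{eq:sys} are understood to be locally absolutely continuous on $\R_+$. Each one gives a weak solution $u_k$ of \eqref{eq:main} with data $P_kF,P_kf$. Conversely, let $u\in W_{p,\beta}$ be a weak solution with $F,f\in L_{p,\beta}$. Since $P_k$ commutes with the coefficients, $V=(\rho P_ku,P_kw)$ satisfies \eqref{eq:sys} in distributions. Thus $V'$ is a locally integrable $X_k^2$-valued function, and $V$ is a solution.

The following bound controls solutions near the boundary.

\begin{lem}\label{lem:gron}
If $V$ solves \eqref{eq:sys} on $(0,r]$, then for $0<y<r$,
\[
y^\sigma\|V(y)\|_p\le e^{N\rho r}\Big(r^\sigma\|V(r)\|_p+\rho\int_y^rs^\sigma\|H(s)\|_p\,ds\Big).
\]
The same holds for $\C^2$-valued solutions when $\DD$ is replaced by a fixed $\zeta\in\Sigma_k^1$.
\end{lem}

\begin{proof}
Integrating the equations for $V_1$ and $y^\alpha V_2$, we get
\[
V(y)=\diag\big(1,(r/y)^\alpha\big)V(r)-\rho\int_y^r\diag\big(1,(s/y)^\alpha\big)(AV+H)(s)\,ds.
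\]
For $s\ge y$ the diagonal matrix has norm $(s/y)^\sigma$. Also $A$ has norm at most $N$, by Lemma \ref{lem:mult}. Now apply Gronwall's inequality to $y^\sigma\|V(y)\|_p$.
\end{proof}

\section{Green's matrix and the Poisson symbol}\label{sec:green}

We assume \eqref{eq:ell} and study, for fixed $\zeta$, the homogeneous system
\begin{equation}\label{eq:hom}
V'+\frac\alpha y\Pi V=\rho A(y,\zeta)V,\qquad V(y)\in\C^2.
\end{equation}

\begin{proposition}\label{prop:green}
There are $\delta,\eta\in(0,1)$, depending only on $d,\alpha,\kappa$, such that for every $k\ge0$ the following functions exist. Both are holomorphic in $\zeta\in\Sigma_k^\eta$.
\begin{itemize}
\item[(i)] A measurable $2\times2$ matrix $G(y,s,\zeta)$, $y,s>0$, whose columns solve \eqref{eq:hom} for $y\ne s$, such that $G(s+,s,\zeta)-G(s-,s,\zeta)=\Id$ and
\begin{equation}\label{eq:G}
|G(y,s,\zeta)|\le N(d,\alpha,\kappa,\gamma)\,(s/y)^\gamma e^{-\delta\rho|y-s|}\quad\text{for every }\gamma\ge\sigma.
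\end{equation}
\item[(ii)] A solution $\Phi(y,\zeta)$ of \eqref{eq:hom} such that $\Phi_1(y,\zeta)\to1$ uniformly in $\zeta$ as $y\to0^+$, and
\begin{equation}\label{eq:Phi}
|\Phi(y,\zeta)|\le N(\rho y)^{-\sigma}e^{-\delta\rho y}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We use $\rho y$ and $\rho s$ as new variables. This removes the explicit factor $\rho$ from \eqref{eq:hom}--\eqref{eq:Phi} and from Lemma \ref{lem:gron}, while \eqref{eq:A} keeps its form. The system becomes $V'=\tilde AV$ with $\tilde A=A-\alpha y^{-1}\Pi$.

\emph{Step 1: coercivity.} Let $\zeta\in\Sigma_k$, $V\in\C^2$, and $e=\Gamma V$. By \eqref{eq:Gamma} and \eqref{eq:A},
\begin{equation}\label{eq:Q}
Q(V):=(AV)_2\overline{V_1}+V_2\overline{(AV)_1}=(\ii\tau a_0+\rho^{-2}c)|V_1|^2+\sum_{i,j}a_{ij}e_j\overline{e_i}.
\end{equation}
The last sum has real part at least $\kappa|e|^2$, so $\re Q\ge0$. Let $\omega=\exp(-\ii\varepsilon)$ if $\tau\ge0$ and $\omega=\exp(\ii\varepsilon)$ otherwise, with $\varepsilon>0$ small. Then
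\[
\re(\omega Q)\ge(\kappa\cos\varepsilon-d\kappa^{-1}\sin\varepsilon)|e|^2+\kappa(\rho^{-2}\cos\varepsilon+|\tau|\sin\varepsilon)|V_1|^2.
\]
By \eqref{eq:Gamma}, $|\xi|^2|V_1|^2+|V_2|^2\le N|e|^2$. In view of \eqref{eq:band}, we can therefore fix $\varepsilon$ and $\delta$, depending on $d,\kappa$, with $\re(\omega Q)\ge5\delta|V|^2$.

Define the unitary matrix $J$ by $JV=(\omega V_2,\bar\omega V_1)$, so that $\re\langle JAV,V\rangle=\re(\omega Q)$. For complex $\zeta$, use the matrix $J$ of a nearest point of $\Sigma_k$. If $\eta$ is small and $R\ge1$ is large, depending on $d,\alpha,\kappa$, then
\begin{equation}\label{eq:coer}
\re\langle J\tilde A(y,\zeta)V,V\rangle\ge4\delta|V|^2\qquad(y\ge R,\ \zeta\in\Sigma_k^\eta).
\end{equation}

\emph{Step 2: the Dirichlet problem on $(R,\infty)$.} Consider $T=\frac d{dy}-\tilde A$ in $L_2((R,\infty);\C^2)$ with domain $H_0^1\times H^1$. The adjoint of $d/dy$ on $H_0^1$ is $-d/dy$ on $H^1$, so $J\frac d{dy}$ is skew-adjoint on this domain. By \eqref{eq:coer}, both $JT$ and its adjoint are bounded below by $4\delta$. Thus $T:H_0^1\times H^1\to L_2$ is an isomorphism. Since $T$ is a polynomial in $\zeta$, its inverse is holomorphic in $\Sigma_k^\eta$.

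Fix $y\ge R$ and put $\mu(r)=e^{-2\delta|r-y|}$. For $Z$ in the domain of $T$,
\[
4\delta\|\mu Z\|_{L_2}\le\|T(\mu Z)\|_{L_2}\le\|\mu TZ\|_{L_2}+2\delta\|\mu Z\|_{L_2}.
\]
So $\mu Z$ and $T(\mu Z)$, and hence $(\mu Z)'$, are controlled in $L_2$ by $\mu TZ$. It follows that
\begin{equation}\label{eq:CT}
|Z(y)|\le N\|\mu Z\|_{H^1}\le N\|\mu TZ\|_{L_2}.
\end{equation}

\emph{Step 3: Green's matrix.} For $s\ge R$, let $\ell_s(y)=(s+1-y)1_{[s,s+1]}(y)$ and define, column by column,
\[
G^s=\ell_s\Id+T^{-1}\big(1_{[s,s+1]}\Id+\ell_s\tilde A\big)\quad\text{on }[R,\infty).
\]
This matrix solves the system for $y\ne s$, and it jumps by $\Id$ at $s$ if $s>R$. Continue it from $y=R$ to $(0,R)$ as a solution. By \eqref{eq:CT} for $y\ge R$, and then by Lemma \ref{lem:gron} for $y<R$,
\begin{equation}\label{eq:Gs}
|G^s(y)|\le N\max(1,y^{-\sigma})\,e^{-2\delta|y-s|}.
\end{equation}

For $s>R$ we set $G(y,s)=G^s(y)$. If $y\le s$, then \eqref{eq:Gs} implies \eqref{eq:G} because $s\ge1$. If $y>s$, we use in addition that $(y/s)^\gamma\le(1+y-s)^\gamma\le Ne^{\delta(y-s)}$.

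For $s\le R$ we set $G(y,s)=0$ when $y\ge s$, and on $(0,s)$ we take the solution with $G(s-,s)=-\Id$. Lemma \ref{lem:gron} bounds it by $N(s/y)^\sigma$, which gives \eqref{eq:G} since $y<s\le R$. Solving a linear initial value problem preserves holomorphy in $\zeta$. Moreover, $G$ is continuous in $(y,s)$ off the lines $y=s$ and $s=R$. This proves (i).

\emph{Step 4: the Poisson symbol.} Let $\Psi$ be the first column of $G^R$. It solves the system on all of $\R_+$, satisfies \eqref{eq:Phi} by \eqref{eq:Gs}, and has $\Psi_1(R)=1$. Since $|\Psi_1'|\le N|\Psi|\le Ny^{-\sigma}$ and $\sigma<1$, the limit $\Psi_1(0,\zeta)$ exists uniformly in $\zeta$. It is holomorphic and bounded by $N$.

For real $\zeta\in\Sigma_k$, \eqref{eq:Gamma} gives $\Psi_2=a_{dd}\Psi_1'+\ii\sum_{j<d}a_{dj}\xi_j\Psi_1$. Together with \eqref{eq:Q}, this yields
\[
E:=y^\alpha\re(\Psi_2\overline{\Psi_1})=\tfrac12y^\alpha a_{dd}(|\Psi_1|^2)',\qquad E'=y^\alpha\re Q(\Psi)\ge0.
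\]
As $E(\infty)=0$, we have $E\le0$. Hence $|\Psi_1|$ is nonincreasing, and $|\Psi_1(0,\zeta)|\ge1$ on $\Sigma_k$. By Cauchy's estimates, after decreasing $\eta$ we have $|\Psi_1(0,\zeta)|\ge\frac12$ on $\Sigma_k^\eta$. Then $\Phi=\Psi/\Psi_1(0,\zeta)$ satisfies (ii).
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Existence of solutions with arbitrary \texorpdfstring{$F_d$}{Fd}}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Since $\theta>\sigma$, we can fix $\gamma$ with $\max(\sigma,\theta-1)<\gamma<\theta$. For each $k$, take $H$ from \eqref{eq:H} and put
\[
V(y)=\rho\int_0^\infty G(y,s,\DD)H(s)\,ds,\qquad u_k=V_1/\rho.
\]
The integral converges absolutely in $X_k^2$, locally uniformly in $y$. This follows from \eqref{eq:G}, Lemma \ref{lem:mult}, and H\"older's inequality, because $\gamma>\theta-1$. The jump of $G$ at $y=s$ contributes $\rho H(y)$ to $V'$, so $V$ solves \eqref{eq:sys}. Hence $u_k$ solves \eqref{eq:main} with data $P_kF,P_kf$.

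Let $g_k=|P_kF|+|P_kf|$. The map $(P_kF,P_kf)\mapsto H$ is, like $\Gamma$, a polynomial in $\DD$ with bounded coefficients. We compose these two symbols with $G$ and apply Lemma \ref{lem:mult} to the product. By \eqref{eq:grad} and \eqref{eq:G}, almost everywhere,
\[
|u_k|+|Du_k|\le Ng_k+N\int_0^\infty\rho e^{-\delta\rho|y-s|}(s/y)^\gamma\mathcal M'g_k(z,s)\,ds\le Ny^{-\gamma}\mathcal M(y^\gamma g_k).
\]
Therefore, by \eqref{eq:LP} and \eqref{eq:FS}, sums over any finite set of indices satisfy
\[
\Big\|\sum u_k\Big\|+\Big\|\sum Du_k\Big\|\le N\Big\|\Big(\sum g_k^2\Big)^{1/2}\Big\|\le N(\|F\|+\|f\|).
\]
The middle term tends to zero on tails by dominated convergence. So $u=\sum_ku_k$ converges in $W_{p,\beta}$ and satisfies \eqref{eq:est0}. It solves \eqref{eq:main} because $\sum_kP_k(F,f)=(F,f)$ in $L_{p,\beta}$.
\end{proof}

\subsection{Existence of the trace}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
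Equation \eqref{eq:traceeq} is \eqref{eq:main} with $F_d=0$, $c=0$, and $a_{ij}=0$ for $i<d$. Thus $V=(\rho u_k,w_k)=(\rho P_ku,P_kw)$ solves \eqref{eq:sys}. Put
\[
h(y)=\|u(y)\|_p+\|Du(y)\|_p+\|F(y)\|_p+\|f(y)\|_p.
\]

\emph{Step 1: away from the boundary.} We claim that
\begin{equation}\label{eq:poinc}
\sup_I\|u_k\|_p\le N\int_Ih\qquad\text{if }I=[y,y+1/\rho]\text{ and }y\ge1/\rho.
\end{equation}
Choose $\psi\in C_0^\infty(I)$ with $0\le\psi\le N\rho$, $|\psi'|\le N\rho^2$, and $\int\psi a_0=1$. Let $v=\int\psi a_0u_k\,ds\in X_k$. By \eqref{eq:flux},
\[
\partial_tv=\int_I\Big[\Big(\frac{\alpha\psi}s-\psi'\Big)w_k+\psi\Big(P_kf-\sum_{i<d}D_iP_kF_i\Big)\Big]ds.
\]
Also $\|v\|_p+\|D_{x'}v\|_p\le N\rho\int_Ih$. The first bound in \eqref{eq:bern} now gives $\|(\partial_t-\Delta_{x'}+1)v\|_p\le N\rho^2\int_Ih$, and the second gives $\|v\|_p\le N\int_Ih$. Since $v$ is an average of $u_k$ over $I$, we have $\sup_I\|u_k-v\|_p\le\int_I\|u_k'\|_p\le N\int_Ih$. This proves \eqref{eq:poinc}.

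\emph{Step 2: near the boundary.} Take $I=[1/\rho,2/\rho]$. By \eqref{eq:poinc} and $\|w_k\|_p\le Nh$, some $r\in I$ satisfies $\|V(r)\|_p\le N\rho\int_Ih$. Since $F_d=0$, \eqref{eq:grad} and Lemma \ref{lem:gron} give
\[
\|u_k'(y)\|_p\le N\|V(y)\|_p\le N\rho\int_y^{2/\rho}(s/y)^\sigma h(s)\,ds\qquad(y<1/\rho).
\]
We integrate in $y$, using $\int_0^s(s/y)^\sigma dy=s/(1-\sigma)$, and bound $u_k(1/\rho)$ by \eqref{eq:poinc}. The result is
\begin{equation}\label{eq:bk}
\rho^{1-\theta}\Big(\|u_k(1/\rho)\|_p+\int_0^{1/\rho}\|u_k'\|_p\,dy\Big)\le Nb_k,\qquad b_k:=\int_0^{2/\rho}(\rho s)^{2-\theta}s^\theta h(s)\,\frac{ds}s.
\end{equation}
Because $\theta<2$, \eqref{eq:schur} gives $\sum_kb_k^p\le N\int_0^\infty h^ps^\beta ds$. In particular $U_k=\lim_{y\to0^+}u_k(y)$ exists in $L_p$, and $\rho^{1-\theta}\|u_k(y)\|_p\le Nb_k$ whenever $\rho y\le1$.

\emph{Step 3: summation.} By dominated convergence, as $y\to0^+$,
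\[
\big(2^{k(1-\theta)}u_k(y)1_{\{2^ky\le1\}}\big)_k\to\big(2^{k(1-\theta)}U_k\big)_k\quad\text{in }\ell_p(L_p).
\]
For the remaining indices, \eqref{eq:poinc}, H\"older's inequality, and $\beta>0$ give
\[
\sum_{2^ky>1}2^{k(1-\theta)p}\|u_k(y)\|_p^p\le N\sum_{2^ky>1}(2^ky)^{-\beta}\int_y^{2y}h^ps^\beta ds\le N\int_y^{2y}h^ps^\beta ds\to0.
\]
Hence $u(y)$ is Cauchy in $B^{1-\theta}$ as $y\to0^+$. Its limit has norm at most $N\|(b_k)\|_{\ell_p}$, which is the required bound.
\end{proof}

\subsection{Existence and uniqueness for the Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
A weak solution $u\in W_{p,\beta}$ of \eqref{eq:main} with $F_d=0$ satisfies \eqref{eq:traceeq} with $F_i-\sum_ja_{ij}D_ju$ and $f-cu$ in place of $F_i$ and $f$. So Theorem \ref{thm:trace} applies to every such solution. Note also that $\theta\ge1>\sigma$.

\emph{Existence.} For $U\in B^{1-\theta}$, the function $V=\rho\,\Phi(y,\DD)P_kU$ solves \eqref{eq:sys} with $H=0$. Thus $u_k=\Phi_1(y,\DD)P_kU$ solves the homogeneous equation, and $u_k(y)\to P_kU$ in $L_p$ as $y\to0^+$. By \eqref{eq:grad}, \eqref{eq:Phi}, and Lemma \ref{lem:mult},
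\[
y^\theta\big(\|u_k(y)\|_p+\|Du_k(y)\|_p\big)\le N(\rho y)^{\theta-\sigma}e^{-\delta\rho y}\,\rho^{1-\theta}\|P_kU\|_p.
\]
By \eqref{eq:schur}, the series $SU:=\sum_ku_k$ converges in $W_{p,\beta}$ to a solution of the homogeneous equation, with norm at most $N\|U\|_{B^{1-\theta}}$. Theorem \ref{thm:trace}, applied to the tails of the series, shows that its trace is $\sum_kP_kU=U$.

Now let $v$ be the solution from Theorem \ref{thm:exist}. By Theorem \ref{thm:trace}, $\|v(0)\|_{B^{1-\theta}}\le N(\|F\|+\|f\|)$. Then
\[
u=v+S\big(U-v(0)\big)
\]
solves \eqref{eq:main}--\eqref{eq:bc}, and \eqref{eq:est} follows from \eqref{eq:equiv}.

\emph{Uniqueness.} Let $u\in W_{p,\beta}$ solve the problem with zero data. We may assume that $u$ is real, so that $u_k=P_ku$ and $w_k=P_kw$ are real. Fix $k$ and an even integer $q\ge p$. Since $X_k$ embeds in $L_q$, the functions
\[
m(y)=\int_{\R^n}u_k^q\,dz,\qquad E(y)=y^\alpha\int_{\R^n}u_k^{q-1}w_k\,dz
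\]
are locally absolutely continuous. By Theorem \ref{thm:trace}, $u(y)\to0$ in $B^{1-\theta}$, so $m(0+)=0$. The integrals of $u_k^{q-1}\partial_tu_k$ and of $u_k^{q-1}D_ju_k$, $j<d$, vanish. Hence \eqref{eq:flux} and an integration by parts in $x'$ give
\[
E=\frac1qy^\alpha a_{dd}m',\qquad E'=y^\alpha\int_{\R^n}\Big((q-1)u_k^{q-2}\sum_{i,j}a_{ij}D_iu_kD_ju_k+cu_k^q\Big)dz\ge0.
\]
If $E(y_0)>0$ for some $y_0$, then $m$ is strictly increasing on $(y_0,\infty)$. This contradicts $u\in L_{p,\beta}$, since $m(y)^{1/q}$ is bounded by a constant multiple of $\|u(y)\|_p$. So $E\le0$, the function $m$ is nonincreasing, and $m\equiv0$. As $k$ was arbitrary, $u=0$.
\end{proof}

\end{document}
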